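\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\Oh}{\mathcal O}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\ov}{\overline}
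\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\PSPACE}{\ensuremath{\mathsf{PSPACE}}}
\newcommand{\DSPACE}{\ensuremath{\mathsf{DSPACE}}}

\title[The isomorphism problem for virtually-free groups]{On the complexity of the isomorphism problem\\ for virtually-free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that isomorphism of finitely generated virtually-free groups can be decided in quasipolynomial time. The groups may be given by graphs of finite groups, by virtually-free presentations, or by inverse-closed finite convergent length-reducing rewriting systems. For the first two forms of input, where the previous bound was $\mathsf{PSPACE}$, we also prove lower bounds: the problem is hard for $\mathsf{DSPACE}(\log^2 n)$, it cannot be solved in time $N^{o(\log N)}$ unless the exponential time hypothesis fails, and for bounded torsion it is equivalent to graph isomorphism. We show that quasipolynomially many slide moves connect any two reduced decompositions of a virtually-free group, and that polynomially many may not. This answers a question of S\'enizergues and Wei\ss. Along the way we compute a decomposition as a graph of finite groups in deterministic polynomial time.
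\end{abstract}

\maketitle

\section{Introduction}

A finitely generated group is \emph{virtually-free} if some subgroup of finite index is free. Equivalently, it is the fundamental group of a finite graph of finite groups \cite{KPS}. The isomorphism problem for these groups was solved by Krsti\'c \cite{Krstic} in 1989, and for all hyperbolic groups by Dahmani and Guirardel \cite{DG}. To ask for its complexity, one needs inputs which certify that the groups are virtually-free. We allow three kinds of input, defined in Section~\ref{sec:prelim}, and write $N$ for the input length:
\begin{enumerate}
\item[(I1)] a graph of finite groups, given by multiplication tables;
\item[(I2)] a virtually-free presentation;
\item[(I3)] an inverse-closed finite convergent length-reducing rewriting system.
\end{enumerate}

For inputs (I2), S\'enizergues \cite{Sen93,Sen96} obtained a primitive recursive bound in the 1990s. In 2018 S\'enizergues and Wei\ss\ \cite{SW} lowered this to \PSPACE. Their algorithm guesses a graph of finite groups for each input, and then guesses a sequence of \emph{slide moves} between the two graphs. They left open the following question, a positive answer to which would place the problem in \NP.

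\begin{question}[S\'enizergues and Wei\ss\ \cite{SW}]\label{q:SW}
If two reduced graphs of finite groups have isomorphic fundamental groups, are they related by a polynomial number of slide moves?
\end{question}

Later complexity bounds concern the \emph{plain} groups, those in which all edge groups are trivial. For plain groups given by (I3), Elder and Piggott \cite{EP} proved a bound of \PSPACE, which Dietrich, Elder, Piggott, Qiao and Wei\ss\ \cite{DEPQW} improved to $\Sigma_3^{\mathsf P}$. In this paper we answer Question~\ref{q:SW}, and we give quasipolynomial upper and lower bounds for the isomorphism problem in the whole class of virtually-free groups.

For inputs (I3) we build on \cite{EP}. There, a bound on non-degenerate geodesic triangles confines the finite subgroups to small balls, and a global property of the group (plainness) is then tested on small witnesses. The bound on triangles comes from the fact that the normal forms of neighbouring elements differ only in a suffix controlled by one rule. The same is true for (I2). We use this fact to show that finite subgroups have polynomial order, and that the Cayley graph has enough cuts of polynomial size. From these cuts we build a tree.

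\begin{restatable}[Computing a decomposition]{theoremx}{ThmA}\label{thmA}
There is a deterministic polynomial-time algorithm which, given a group $G$ by \textup{(I2)} or \textup{(I3)}, outputs a reduced graph of finite groups, with multiplication tables, whose fundamental group is isomorphic to $G$.
\end{restatable}

The corresponding algorithm in \cite{SW}, for (I2), runs in nondeterministic polynomial time. Like it, ours rests on the theory of nested cuts \cite{DD,DW}. We also use Dunwoody's patterns and tracks \cite{Dunwoody}, which Touikan \cite{Touikan} has used to detect splittings algorithmically.

A plain group is determined by its finite factors and one integer. Bridson and Piwek \cite{BP} showed that a free-by-(finite cyclic) group is determined by a labelled poset of conjugacy classes of finite subgroups. In general one must also record, for each class of edge groups, a list of isomorphisms up to a relative form of Nielsen equivalence. The lists can be long, but we show that the class of each is determined by its length and a witness with polylogarithmically many entries. Together with Babai's algorithm for graph isomorphism \cite{Babai}, this gives our main result.

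\begin{restatable}[Isomorphism in quasipolynomial time]{theoremx}{ThmB}\label{thmB}
The isomorphism problem for virtually-free groups given by \textup{(I1)}, \textup{(I2)} or \textup{(I3)} is decidable in deterministic time $2^{(\log N)^{\Oh(1)}}$. If the finite subgroups of both groups have order at most $m$, where $m\geq2$, then the problem reduces in time $N^{\Oh(\log^2m)}\,2^{\Oh(\log^4m)}$ to one instance of graph isomorphism.
\end{restatable}

Even a polynomial-time algorithm for graph isomorphism should not be expected to bring this down to polynomial time. Recall that the \emph{exponential time hypothesis} \cite{IPZ} implies that satisfiability of $3$-CNF formulas in $\nu$ variables cannot be decided in time $2^{o(\nu)}$.

\begin{restatable}[Lower bounds]{theoremx}{ThmC}\label{thmC}
For each of the inputs \textup{(I1)} and \textup{(I2)}, and with respect to polynomial-time many-one reductions, the isomorphism problem for virtually-free groups:
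\begin{enumerate}
\item is hard for $\DSPACE(\log^2n)$;
\item cannot be decided in time $N^{o(\log N)}$, unless the exponential time hypothesis fails;
\item is equivalent to graph isomorphism when restricted to groups whose finite subgroups have order at most $m$, for each fixed $m\geq6$.
\end{enumerate}
\end{restatable}

The same constructions give an unconditional negative answer to Question~\ref{q:SW}.

\begin{restatable}[The number of slides]{theoremx}{ThmD}\label{thmD}
If two reduced graphs of finite groups of total size $N$ have isomorphic fundamental groups, then $N^{\Oh(\log^3N)}$ slides transform the first into a graph of groups isomorphic to the second. There are such pairs, with $N$ arbitrarily large, for which $N^{\Omega(\log N)}$ slides are necessary.
\end{restatable}

We do not determine the best power of $\log N$ in these bounds.

\section{Preliminaries}\label{sec:prelim}

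Logarithms are to base $2$, the identity of $G$ is $e_G$, and the empty word is $\lambda$. A strictly increasing chain of subgroups of a finite group $Q$ has at most $\log|Q|$ steps. So any family of subgroups that generates $Q$ has a generating subfamily with at most $\log|Q|$ members (compare \cite[Lemma 19]{EP}).

It is convenient to describe a \emph{graph of finite groups} $\cG$ as follows. There is a finite family of pairwise disjoint finite \emph{vertex groups}. An \emph{arrow} is an isomorphism from a subgroup of a vertex group onto a subgroup of a vertex group, and its \emph{order} is the order of its domain. The \emph{edges} of $\cG$ are a finite list of arrows, and the graph they define on the set of vertex groups must be connected. We refer to \cite{Serre} for the fundamental group $\pi_1(\cG)$ and for two standard facts. Every finite subgroup of $\pi_1(\cG)$ is conjugate into a vertex group. Two subgroups of vertex groups are conjugate in $\pi_1(\cG)$ exactly when one is carried onto the other by a composite of restrictions of edges, inverses of edges and inner automorphisms of vertex groups.

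We call $\cG$ \emph{reduced} if no edge joining distinct vertices has a whole vertex group as its domain or image. By collapsing such edges, $\cG$ can be made reduced in polynomial time without changing $\pi_1(\cG)$. A \emph{trivial change} reorders the edges, inverts an edge, or composes an edge with an inner automorphism of a vertex group. An \emph{isomorphism} of graphs of groups is a bijection between the vertices, together with isomorphisms between corresponding vertex groups, that matches the lists of edges up to trivial changes. A \emph{slide} replaces an edge $\varphi$ by $\psi\varphi$, where $\psi$ is another edge of the list whose domain contains the image of $\varphi$. Trivial changes are allowed between slides, and are not counted.

\begin{theorem}[{Forester \cite{For02}, \cite[Theorem 7.4]{For06}; see also \cite[Theorem 7.2]{GL} and \cite[Section 6]{SW}}]\label{thm:slides}
Two reduced graphs of finite groups have isomorphic fundamental groups if and only if a sequence of slides transforms the first into a graph of groups isomorphic to the second.
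\end{theorem}

A \emph{virtually-free presentation} of $G$ consists of a basis $X$ of a free subgroup $F$ of finite index (not necessarily normal), a right transversal $S$ of $F$ containing $e_G$, and the following rules. Put $\Sigma=X^{\pm1}\cup(S\setminus\{e_G\})$. For $s\in S\setminus\{e_G\}$ and $b\in\Sigma$ there is a rule $(sb,x_{s,b}t_{s,b})$ whose sides are equal in $G$, where $x_{s,b}$ is a freely reduced word over $X^{\pm1}$ and $t_{s,b}\in S$. Here $e_G$ is read as $\lambda$. Let $T$ consist of these rules and the free reductions. Every $g\in G$ has a unique \emph{normal form} $\gamma_g=ws$, with $w$ freely reduced and $s\in S$.

An input (I3) is a finite alphabet $\Sigma$ with a finite confluent set $T$ of rules $(\ell,r)$ satisfying $|\ell|>|r|$, such that for every letter $a$ there is a letter $a^{-1}$ for which $aa^{-1}$ reduces to $\lambda$. The group $G$ it presents is virtually-free \cite{Diekert}. The normal form $\gamma_g$ is the irreducible word for $g$, and it is the only shortest word for $g$. As in \cite[Section 2]{EP}, we may assume after a polynomial-time normalisation that all letters, right-hand sides and proper factors of left-hand sides are irreducible. Let $r_T$ be the greatest length of a right-hand side.

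\begin{proposition}[{Elder and Piggott \cite[Proposition 15]{EP}}]\label{prop:ball}
If $G$ is given by \textup{(I3)}, then each finite subgroup of $G$ has a conjugate $H$ such that $|\gamma_h|\leq r_T+2$ for all $h\in H$.
\end{proposition}

For both (I2) and (I3), the rules in $T$ are defining relations for $G$, every factor of a normal form is a normal form, and normal forms can be computed in polynomial time.

\section{Geometry of normal forms}\label{sec:geometry}

In this section and the next, $G$ is given by (I2) or (I3). A \emph{step} is a pair $(g,b)\in G\times\Sigma$, thought of as leading from $g$ to $gb$. Let $Z$ be the set of steps $(g,b)$ such that $\gamma_g$ and $\gamma_{gb}$ have no common non-empty prefix. The first lemma is a counting form of the broomlike property in \cite{EP}.

\begin{lemma}\label{lem:Z}
The set $Z$ has $\Oh(N)$ elements, and can be listed in polynomial time.
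\end{lemma}

\begin{proof}
Consider (I2), and define $x_{s,b}$ and $t_{s,b}$ also for $s=e_G$, in the obvious way. If $\gamma_g=ws$, then $\gamma_{gb}$ is the free reduction of $wx_{s,b}$ followed by $t_{s,b}$. So $(g,b)\in Z$ only if $w^{-1}$ is a (possibly empty) prefix of $x_{s,b}$.

Consider (I3). If $\gamma_gb$ is irreducible, or $\gamma_g$ ends in $b^{-1}$, then $(g,b)\in Z$ only if $g=e_G$ or $gb=e_G$. Otherwise $\gamma_gb=u\ell$ for some rule $(\ell,r)$. In this case $|\gamma_{gb}|\geq|\gamma_g|$, as otherwise $\gamma_{gb}b^{-1}$ would be a shortest word for $g$. Since $|ur|\leq|\gamma_g|$, we obtain $\gamma_{gb}=ur$. So $(g,b)\in Z$ only if $u=\lambda$, that is, only if $\gamma_gb$ is a left-hand side.
\end{proof}

For a normal form $u$, let $E_u$ be the set of $g\in G$ such that $\gamma_g$ begins with $u$. Suffixes of normal forms are normal forms, so induction on $n$ gives
\begin{equation}\label{eq:cone}
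E_{a_1\cdots a_n}=\bigcap_{i=1}^n a_1\cdots a_{i-1}E_{a_i}.
\end{equation}

Proposition~\ref{prop:ball} alone gives an exponential bound on the orders of finite subgroups. To improve it we combine a majority argument, like that of \cite[Lemma 14]{EP}, with the path counting used to prove expansion in vertex-transitive graphs \cite{BS}.

\begin{proposition}[Orders of finite subgroups]\label{prop:order}
Every finite subgroup of $G$ has order $\Oh(N^3)$.
\end{proposition}

\begin{proof}
Let $H$ be a non-trivial finite subgroup. For (I2) we have $H\cap F=\{e_G\}$, so $|H|\leq|S|$. For (I3), put $\rho=r_T+2$ and conjugate $H$ as in Proposition~\ref{prop:ball}. Let $u$ be a longest normal form such that $E_u$ contains more than half of $H$. Then $|u|\leq\rho$.

Call a pair $(x,y)$ of distinct elements of $H$ \emph{split} if the longest common prefix of $\gamma_x$ and $\gamma_y$ is a prefix of $u$. Let $x\in H\cap E_u$. If $\gamma_x=u$, then $(x,y)$ is split for all $y\neq x$. If $x\in E_{ua}$ for a letter $a$, then $(x,y)$ is split for all $y\notin E_{ua}$. In both cases at least $|H|/2$ elements $y$ qualify. So there are at least $|H|^2/4$ split pairs.

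Let $(x,y)$ be split, with longest common prefix $v$. The normal forms of $v^{-1}x$ and $v^{-1}y$ have no common non-empty prefix. Hence the path from $x$ labelled by $\gamma_{x^{-1}y}$ contains a step of $vZ$. The pair is determined by the element $x^{-1}y\in H$, the position of this step in the path, and the step itself. Thus $|H|^2/4\leq|H|\cdot\rho\cdot(\rho+1)|Z|$, and Lemma~\ref{lem:Z} finishes the proof.
\end{proof}

Let $\mu$ be the explicit polynomial bound on the orders of finite subgroups provided by this proof.

\section{Proving Theorem~\ref{thmA}}\label{sec:decomposition}

By listing elements of $G$ until none remain or $\mu+1$ have been found, we either obtain the multiplication table of $G$ or learn that $G$ is infinite. So assume that $G$ is infinite.

Let $\Delta$ consist of the non-trivial elements of $G$ spelled by a letter or by a prefix of a side of a rule, together with their inverses. Let $\Gamma$ be the simple undirected Cayley graph of $G$ with respect to $\Delta$. From now on a \emph{triangle} is a $3$-cycle of $\Gamma$. If $pb$ is a prefix of a side of a rule, with $b\in\Sigma$, then any two of $e_G,p,pb$ are equal or adjacent. So, modulo sums of triangles over $\F_2$, the path labelled by such a prefix equals the edge between its endpoints (or zero, if they coincide). As the rules are defining relations, the triangles span the cycle space of $\Gamma$ over $\F_2$.

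\begin{definition}[Cuts]
For $C\subseteq G$ let $\ov C=G\setminus C$, and let $\delta C$ be the set of edges between $C$ and $\ov C$. We call $C$ a \emph{cut}, with \emph{sides} $C,\ov C$ and \emph{weight} $w(C)=|\delta C|$, if $\delta C$ is finite and non-empty. The cut is \emph{linked} if $\delta C$ is a single class under the equivalence relation on $\delta C$ generated by lying in a common triangle. The \emph{corners} of two cuts $A,B$ are the four intersections of a side of $A$ with a side of $B$. The corner $A\cap B$ is \emph{opposite} to $\ov A\cap\ov B$, and $A\cap\ov B$ is opposite to $\ov A\cap B$. The cuts are \emph{nested} if some corner is empty, and otherwise they \emph{cross}.
\end{definition}

The \emph{sum} of subsets of $G$ means their symmetric difference. We store a cut $C$ by listing $\delta C$, using normal forms, and marking the endpoints that lie in $C$. Membership of $C$ is tested by counting the edges of $\delta C$ along a path. So translates, Boolean combinations and inclusions of cuts can be computed in polynomial time. The next lemma collects some standard facts.

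\begin{lemma}\label{lem:cuts}
Let $A,B,C$ be cuts.
\begin{enumerate}
\item If $A',B'$ are opposite corners of $A,B$, then $\mathbf1_{\delta A'}+\mathbf1_{\delta B'}\leq\mathbf1_{\delta A}+\mathbf1_{\delta B}$ on every edge.
\item If $A,B$ cross and $C$ is nested with both, then $C$ is nested with each of their corners. If $C$ is nested with $A$, then $C$ does not cross both a cut contained in $A$ and a cut contained in $\ov A$.
\item If $A,B$ cross, then any connected subgraphs $Y_A\supseteq\delta A$ and $Y_B\supseteq\delta B$ share a vertex.
\item The cut $A$ is a sum of linked cuts $A_i$ such that the sets $\delta A_i$ partition $\delta A$. If $B$ is linked and nested with $A$, then $B$ is nested with every $A_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Every edge leaving a corner lies in $\delta A$ or $\delta B$, and an edge between opposite corners lies in both.

(2) Some side of $C$ lies in a side of $A$, which gives the second statement. For the first, some side of $C$ also lies in a side of $B$. If these were different sides of $C$, then a corner of $A,B$ would be empty. So one side of $C$ lies inside a single corner.

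(3) Suppose they are disjoint. After complementing, $Y_A$ lies in $\ov B$ and $Y_B$ lies in $\ov A$. Then no edge leaves $A\cap B$, so this corner is empty.

(4) Each equivalence class in $\delta A$ meets every triangle in $0$ or $2$ edges, and hence meets every cycle in an even number of edges. It is therefore $\delta A_i$ for a linked cut $A_i$. After complementing $A_1$ if necessary, $A=\sum A_i$. For the second statement we may assume that $B\subseteq A$. If two edges of $\delta B$ share a triangle, then their endpoints in $B$ are equal, or are joined by an edge inside $B$, which is not in $\delta A_i$. So all the endpoints in $B$ of edges of $\delta B$ lie on one side of $A_i$. The other side meets $B$ in a set which no edge leaves, and this set is empty.
\end{proof}

A connected subgraph containing $\delta A$, of size polynomial in the description of $A$, is obtained by joining the edges of $\delta A$ to $e_G$ along normal forms. So by (3), only polynomially many translates of one cut cross another, and they can be listed in polynomial time.

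Each edge of $\Gamma$ is spanned by a path of at most $N$ steps, labelled by a letter or a prefix of a side of a rule. If the edge lies in $\delta E_a$, where $a\in\Sigma$, then this path contains a step of $Z$. By Lemma~\ref{lem:Z}, each $E_a$ is a cut which can be computed in polynomial time. Let $k$ be the maximum of $|\Delta|$ and the weights $w(E_a)$.

\begin{definition}[Systems]
A \emph{system} is a set $\cN$ of pairwise nested cuts, closed under complements and under the action of $G$, which consists of all singletons, their complements, and finitely many orbits of linked cuts of weight at most $k$. A subset of $G$ is \emph{inessential} if it is a finite sum of members of $\cN$, and \emph{essential} otherwise. A \emph{candidate} is an essential cut of weight at most $k$ that is nested with every member of $\cN$.
\end{definition}

For nested $D,D'$, the set $D\cap D'$ is one of $\emptyset$, $D$, $D'$ and $D+\ov{D'}$. So the inessential sets form a $G$-invariant Boolean algebra.

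Let $q$ be the number of $G$-orbits in $\cN$. An edge of $\Gamma$ lies in $\delta D$ for at most $2qk$ members $D$, so only finitely many members lie between two given members. By Dunwoody's construction \cite[Section II.1]{DD}, a nested family with this property that is closed under complements is the set of oriented edges of a tree $\cT$, in which $D\supseteq D'$ exactly when some oriented path without backtracking starts with $D$ and ends with $D'$. The minimal members of $\cN$ are the singletons. We therefore identify the leaves of $\cT$ with $G$, and each $D\in\cN$ is the set of leaves towards which it points.

For a vertex $v$ that is not a leaf, the edges pointing away from $v$ partition $G$; call them the \emph{parts} at $v$. There are at least three parts, since distinct oriented edges are distinct sets. Each member of $\cN$ lies in one part or contains all parts but one. Consequently:
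\begin{equation}\label{eq:parts}
\text{an inessential set, or its complement, lies in finitely many parts at $v$.}
\end{equation}
The stabiliser of a cut $D$ acts freely on the endpoints of $\delta D$. It is therefore finite, of order at most $\mu$.

The following accessibility bound shows that every system has a description of polynomial size, by orbit representatives whose coboundaries touch $e_G$.

\begin{lemma}\label{lem:access}
Every system has $q\leq6\mu|\Sigma|$.
\end{lemma}

\begin{proof}
Let $F\leq G$ be free of finite index $\iota$. Its rank is at most $1+\iota(|\Sigma|-1)$. It acts on $\cT$ without inversions and with trivial edge stabilisers, and the quotient graph has $\varepsilon$ edges, where $2\varepsilon\geq q\iota/\mu$. Suppose that $\nu$ vertices of the quotient have trivial vertex group. Then $F$ has rank at least $\varepsilon-\nu+1$. Of these vertices $\iota$ come from leaves and the others have valence at least three, so $\nu\leq\iota+2\varepsilon/3$. Hence $\varepsilon\leq3\iota|\Sigma|$.
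\end{proof}

\begin{lemma}\label{lem:test}
Given a system $\cN$ and a cut $C$ nested with all its members, we can decide in polynomial time whether $C$ is essential.
\end{lemma}

\begin{proof}
We can test whether $C\in\cN$, so assume that it is not. Adding $C$ and $\ov C$ to $\cN$ gives a tree with one more edge. This edge collapses to a vertex $v$ of $\cT$, and each side of $C$ is a union of at least two parts at $v$. By \eqref{eq:parts}, $C$ is inessential if and only if one of its sides has finitely many parts.

The parts of a side can be removed one at a time. If the remainder $C'$ is non-empty, choose an edge $xy\in\delta C'$ with $x\in C'$. The part containing $x$ is the largest $D\in\cN$ with $x\in D\subseteq C'$. It is among the at most $2qk$ members with $xy\in\delta D$. So we can remove polynomially many parts in polynomial time, and it suffices to bound the number $r$ of parts of a side, say $C$, when this number is finite.

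The parts at $v$ form at most $q$ orbits under the stabiliser $G_v$. If $G_v$ is finite, then $r\leq q\mu$. Otherwise there are infinitely many parts at $v$. Some orbit has at least $r/q$ parts in $C$, so at least $r/q$ elements $g\in G_v$ satisfy $gC\cap C\neq\emptyset$. For these $g$, the set $gC$ is also a union of $r$ parts, so it equals $C$ or crosses $C$. Let $Y\supseteq\delta C$ be a connected subgraph of polynomial size. By Lemma~\ref{lem:cuts}(3), $gY$ meets $Y$. Thus $r\leq q|V(Y)|^2$.
\end{proof}

\begin{lemma}\label{lem:finish}
Suppose that $E_a$ is inessential for every $a\in\Sigma$. Then all vertex stabilisers of $\cT$ are finite, and a graph of finite groups for $G$ can be computed from $\cN$ in polynomial time.
\end{lemma}

\begin{proof}
By \eqref{eq:cone}, every $E_u$ is inessential. A cut $C$ with $e_G\notin C$ is the sum of the finitely many $E_u$ for which the path from $e_G$ labelled by $u$ has its last edge in $\delta C$. So every cut is inessential.

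Suppose that some $G_v$ is infinite. As $G$ is virtually-free, $G_v$ contains an element $g$ of infinite order. Let $G$ act on a locally finite tree with finite stabilisers, and take a half-tree bounded by an edge of the axis of $g$. Its preimage under an orbit map is a cut, and each side of this cut contains infinitely many powers of $g$. These powers lie in distinct parts at $v$, because $g$ permutes the parts and each part has finite stabiliser. This contradicts \eqref{eq:parts}.

So each vertex has at most $q\mu$ parts. Given one part $D$, we find the others by removing them from $\ov D$ as in Lemma~\ref{lem:test}, excluding $\ov D$ itself at the first step. The elements of $G$ carrying one given cut to another can be listed, since they send a fixed oriented edge of the first coboundary into the second. This gives the orbits and stabilisers of the vertices and edges of $\cT$, and elements relating the members of an orbit. We subdivide $\cT$ to remove inversions, and output the quotient graph of groups \cite[Section I.5]{Serre}.
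\end{proof}

It remains to enlarge a system until it satisfies the hypothesis of Lemma~\ref{lem:finish}. The usual constructions choose a cut of least weight, which we do not know how to find. Instead we proceed as though the cut in hand had least weight, and start again whenever a lighter one appears.

\begin{lemma}\label{lem:selfnested}
Given a system and a candidate $C$, we can compute in polynomial time a linked candidate $D$, with $w(D)\leq w(C)$, which is nested with all its translates.
\end{lemma}

\begin{proof}
We first recall patterns and tracks \cite{Dunwoody}. Fill the triangles of $\Gamma$ to obtain a $2$-complex. Let $n$ be a function on the edges which is a locally finite sum of functions $\mathbf1_{\delta A}$. Place $n(e)$ equally spaced points in the interior of each edge $e$. In a triangle $xyz$, the number $n_x=\frac12(n(xy)+n(xz)-n(yz))$ counts the summands separating $x$ from both $y$ and $z$. For $1\leq i\leq n_x$, join the $i$-th point from $x$ on $xy$ to the $i$-th point from $x$ on $xz$ by a segment, and do the same at $y$ and $z$. The segments in a triangle are disjoint. The connected components of the union of all points and segments are the \emph{tracks} of $n$. A track \emph{represents} a cut $A$ if it has one point on each edge of $\delta A$ and none on other edges. We need two observations.

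First, if $n$ is the sum over a finite list of pairwise nested linked cuts, then every track represents a cut of the list. Indeed, for the cuts that separate adjacent vertices $x$ and $y$, the sides containing $x$ form a chain. Assign these cuts to the points of $xy$ in increasing order from $x$; cuts of the list that define the same partition are taken in a fixed order, counted from a fixed side. In a triangle $xyz$, the $n_x$ cuts separating $x$ from both $y$ and $z$ come first on $xy$ and on $xz$, in the same order. So segments join points assigned to the same cut. The points assigned to one cut lie in a single track because the cut is linked.

Second, cuts represented by disjoint tracks $t,t'$ are nested. The complement of each track is a disjoint union of two open sets, containing the two sides of its cut. As tracks are connected, one such set $U$ for $t$ misses $t'$, and one such set $U'$ for $t'$ misses $t$. Then $U\cap U'=(U\cup t)\cap(U'\cup t')$ is open, closed and proper, so it is empty.

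We now describe the algorithm. Whenever it meets a candidate lighter than $C$, it starts again with that candidate; this happens fewer than $k$ times. A candidate that is not linked yields a lighter one, by Lemmas~\ref{lem:cuts}(4) and~\ref{lem:test}. So assume that $C$ is linked, translate it so that $\delta C$ touches $e_G$, and put $w=w(C)$.

Let $n=\sum_{g\in G}\mathbf1_{\delta(gC)}$. This function is $G$-invariant and at most $2w$. Explore one of its tracks until the track is exhausted or $w+1$ points have been found, and call the resulting connected set $t_0$. Let $R$ consist of the edges carrying points of $t_0$, together with all edges of triangles containing them. Let $\cD$ be the list of the cuts $gC$, one for each $g\in G$ such that $\delta(gC)$ meets $R$. This list has polynomial length, and $n_\cD=\sum_{A\in\cD}\mathbf1_{\delta A}$ agrees with $n$ on $R$.

Suppose that $A,B\in\cD$ cross. Each of their four sides is essential, and so contains an essential corner. Two corners that are not opposite make up a side, so there are opposite corners $A',B'$ which are both essential. By Lemma~\ref{lem:cuts}, these are nested with $\cN$ and $w(A')+w(B')\leq2w$. Unless we start again, both are linked and have weight exactly $w$. Equality then holds on every edge in Lemma~\ref{lem:cuts}(1), so replacing $A,B$ by $A',B'$ does not change $n_\cD$. By Lemma~\ref{lem:cuts}(2), no other cut crosses more of $A',B'$ than of $A,B$. So the number of crossing pairs in $\cD$ drops. After polynomially many replacements, $\cD$ is a list of pairwise nested linked candidates of weight $w$.

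Since $n_\cD=n$ on $R$, the set $t_0$ lies in a track of $n_\cD$. This track represents some $D\in\cD$, and so has $w$ points. Hence $t_0$ is a whole track of $n$, and, by the choice of $R$, also a whole track of $n_\cD$. So $t_0$ represents $D$. Each translate $gt_0$ is a track of $n$ representing $gD$, and it is equal to or disjoint from $t_0$. Therefore $gD$ is nested with $D$.
\end{proof}

\ThmA*

\begin{proof}
We maintain a system $\cN$ and a list $\cP$ of cuts of weight at most $k$, each nested with all members of $\cN$, such that every $E_a$ is a finite sum of members of $\cP$ and $\cN$. Initially $\cN$ consists of the singletons and their complements, and $\cP=(E_a)_{a\in\Sigma}$. When all members of $\cP$ are inessential we apply Lemma~\ref{lem:finish}, and collapse edges to make the output reduced. Until then we perform rounds, each of which starts with an essential cut $C\in\cP$.

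Apply Lemma~\ref{lem:selfnested} to $C$ to obtain $D$. Working on a copy of $\cP$, repeat the following while some $P$ in the list crosses a translate $D'$ of $D$. As $D'$ is essential, $P$ and $D'$ have essential corners $A_1\subseteq D'$ and $A_2\subseteq\ov{D'}$. All four corners are nested with $\cN$.
\begin{itemize}
\item If $w(A_i)<w(D)$ for some $i$, discard the copy and start the round again with the candidate $A_i$ in place of $C$.
\item Otherwise replace $P$ by the corners $P_1,P_2$ opposite to $A_1,A_2$.
\end{itemize}
In the second case $w(P_i)\leq w(P)+w(D)-w(A_i)\leq k$, and $P$ is the sum of $P_1$, $P_2$ and some of the sides of $D'$. When no member of the list crosses a translate of $D$, we keep the new list and add the translates of $D$ and $\ov D$ to $\cN$. This ends the round, and the conditions on $\cN$ and $\cP$ still hold.

A round is started at most $k$ times, and by Lemma~\ref{lem:access} there are at most $6\mu|\Sigma|$ rounds. It remains to bound the number of replacements and the size of the list. At any moment, let $\cN'$ be the system obtained by adding to $\cN$ the translates of the current $D$ and $\ov D$. Let $c(P)$ be the number of members of $\cN'$ that cross $P$. Every replacement leading from the initial list to the current one used some $D'\in\cN'$. By Lemma~\ref{lem:cuts}(2), a member of $\cN'$ which crosses $P_1$ or $P_2$ also crosses $P$, and it does not cross both $P_1$ and $P_2$. Moreover $D'$ crosses neither. Hence
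\[
c(P_1)+c(P_2)<c(P).
\]
So there have been at most $\sum_{a\in\Sigma}c(E_a)$ such replacements. By Lemmas~\ref{lem:cuts}(3) and~\ref{lem:access}, this is bounded by a fixed polynomial in $N$. Finally, every cut $D'$ that was used crosses some $E_a$, and the coboundary of each cut in the list lies in the union of the sets $\delta E_a$ and $\delta D'$. So the descriptions of these cuts are also bounded by a fixed polynomial.
\end{proof}

\begin{remark}
Slides preserve the orders of edges, so $G$ is plain exactly when every edge of the output is trivial. Thus plainness is decidable in polynomial time. Isomorphism of plain groups given by (I3) then amounts to comparing the ranks of the free factors and matching up finite groups given by multiplication tables. It is therefore in \NP, which improves the bound of \cite{DEPQW}.
\end{remark}

\section{Witnesses for slide equivalence}\label{sec:witness}

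Let $\cG$ be a graph of finite groups of size $N$ whose vertex groups have order at most $m$, where $m\geq2$. An arrow is determined by two vertices and two tuples of $\lfloor\log m\rfloor$ elements, so the number $M$ of arrows satisfies
\begin{equation}\label{eq:M}
M\leq N^2\,2^{2\log^2m}.
\end{equation}

We define two groupoids of arrows, whose objects are all the subgroups of the vertex groups. The groupoid $\cK$ is generated by the restrictions of inner automorphisms of vertex groups, and the restrictions of edges to \emph{proper} subgroups of their domains. The groupoid $\cL$ is generated by $\cK$ and the edges themselves. Trivial changes do not alter $\cK$ or $\cL$. Nor do slides, since a proper restriction of $\psi\varphi$ is a composite of proper restrictions of $\psi$ and $\varphi$, and since slides are reversible.

A \emph{Nielsen move} on a list of arrows reorders the list, inverts an arrow, or replaces an arrow $\varphi$ by $\psi\varphi$. Here $\psi$ lies in $\cK$ or is another arrow of the list, and the domain of $\psi$ \emph{equals} the image of $\varphi$. Using inversion, we can compose on the other side as well. Every slide is a Nielsen move on the list of edges, and trivial changes are composites of Nielsen moves. Conversely, every Nielsen move is achieved by at most $M$ slides of $\varphi$. Indeed, an arrow $\psi\in\cK$ is a product of at most $M$ generators and their inverses, and each of these comes from an inner automorphism or from an edge of larger order than $\varphi$.

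Nielsen moves keep each edge in its connected component of $\cL$. We conclude that two graphs of groups on the same vertex groups are related by slides and trivial changes if and only if they have the same $\cK$ and $\cL$, and their lists of edges in each component of $\cL$ are Nielsen equivalent.

Fix a component $\cL_0$ of $\cL$, and let $\tau$ be the list of the $r$ edges lying in it. Let $K_0,\dots,K_s$ be the components of $\cK$ inside $\cL_0$. The edges in $\tau$ connect these components, so $\beta=r-s$ is non-negative.

\begin{definition}[Frames]
A \emph{frame} consists of an object $o$ of $\cL_0$, its \emph{centre}; arrows $t_0,\dots,t_s\in\cL$, its \emph{spokes}, where $t_i$ leads from an object $o_i$ of $K_i$ to $o$; and a multiset of $\beta$ elements $x_1,\dots,x_\beta$ of the group $Q_o=\cL(o,o)$, its \emph{loops}. Spokes and loops are called \emph{entries}. The \emph{group of} the entry $t_i$ is $t_i\cK(o_i,o_i)t_i^{-1}$, and the group of $x_j$ is $\langle x_j\rangle$. We require the groups of the entries to generate $Q_o$. Two frames are \emph{equivalent} if they are related by the following moves:
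\begin{enumerate}
\item[(F1)] replace a spoke $t$ by $t\kappa$ with $\kappa\in\cK$, or invert a loop;
\item[(F2)] replace an entry $y$ by $gy$, where $g$ lies in the group of another entry;
\item[(F3)] for an arrow $\sigma\colon o\to o'$ of $\cL$, replace $o$ by $o'$, every spoke $t$ by $\sigma t$, and every loop $x$ by $\sigma x\sigma^{-1}$.
\end{enumerate}
For a frame $f$, let $\tau(f)$ be the list of the $r$ arrows $t_0^{-1}t_i$ ($1\leq i\leq s$) and $t_0^{-1}x_jt_0$ ($1\leq j\leq\beta$).
\end{definition}

To compare frames with Nielsen classes we use a classical result.

\begin{theorem}[Fouxe-Rabinovitch \cite{FR}; see also \cite{Gilbert}]\label{thm:FR}
Let $P$ be a free product of finitely many non-trivial finite groups and infinite cyclic groups. Then $\operatorname{Aut}(P)$ is generated by the automorphisms that map each factor onto a factor, together with those that change just one factor, either by conjugating it by an element of another factor or, if it is infinite cyclic, by multiplying its generator on one side by such an element.
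\end{theorem}

\begin{lemma}\label{lem:frames}
The list $\tau$ can be transformed into $\tau(f)$, for some frame $f$, by $\Oh(r)$ Nielsen moves. Two frames $f,f'$ are equivalent if and only if $\tau(f)$ and $\tau(f')$ are Nielsen equivalent, and each move on frames is realised by $\Oh(rM)$ Nielsen moves.
\end{lemma}

\begin{proof}
Choose $o\in K_0$, and let $t_0$ be the identity of $o$. In the graph with vertices $K_i$ and edges $\tau$, choose a spanning tree and orient it towards $K_0$. Take its edges in order of distance from $K_0$. Compose each with an arrow of $\cK$ and, unless it already ends in $K_0$, with the modified next edge towards $K_0$, so that it ends at $o$. This gives the spokes. Use the spokes and $\cK$ to move both ends of each remaining edge to $o$. The resulting list still generates $\cL_0$ together with $\cK$, so the groups of the entries generate $Q_o$. This proves the first statement.

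Next we realise the moves on frames. Letting $t_i$ play the role of $t_0$ changes $\tau(f)$ by $\Oh(r)$ Nielsen moves: invert $t_0^{-1}t_i$, and move the ends of the other arrows along it. In particular, the numbering of the $K_i$ is immaterial. The move (F3) does not change $\tau(f)$, and (F1) inverts an arrow or composes arrows with elements of $\cK$. In (F2) we may assume that $y$ is not $t_0$, unless $s=0$. The arrow corresponding to $y$ is then composed with $t_0^{-1}gt_0$. This is an element of $\cK$, a power of another arrow of the list, or of the form $\psi\kappa\psi^{-1}$ with $\kappa\in\cK$ and $\psi$ another arrow of the list. If $s=0$ and $y$ is $t_0$, then all arrows of the list are conjugated by a power of one of them. The exponents can be taken to be at most $M$, which gives the stated bound.

Finally, suppose that $\tau(f)$ and $\tau(f')$ are Nielsen equivalent. Using (F1) and (F3), we may assume that corresponding spokes $t_i,t_i'$ have the same domain, and that $t_0=t_0'$ is the identity of a common centre $o$. Let $\cU$ be the groupoid obtained from $K_0,\dots,K_s$ by freely adjoining one arrow for each member of $\tau(f)$, and let $\pi\colon\cU\to\cL_0$ be the natural functor. Frames and their moves make sense in $\cU$, and $f$ has an obvious lift $\tilde f$. The Nielsen moves lift to $\cU$, and produce another list which freely generates $\cU$ over the $K_i$. This list defines a lift $\tilde f'$ of $f'$. It suffices to show that $\tilde f$ and $\tilde f'$ are equivalent, since we can then apply $\pi$.

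For each of the two lifts, $P=\cU(o,o)$ is the free product of the groups of the entries. The groups of the spokes are finite, and those of the loops are infinite cyclic. Corresponding spokes have conjugate groups, so some automorphism $\alpha$ of $P$ takes the factors for $\tilde f$ to the factors for $\tilde f'$. Write $\alpha=\alpha_1\cdots\alpha_n$ in the generators of Theorem~\ref{thm:FR} for the first decomposition, and consider the images of that decomposition under $\alpha_1\cdots\alpha_i$ for $i=0,\dots,n$. Consecutive images have the same set of factors, or differ by conjugating one factor, or multiplying one infinite cyclic generator, by an element of another factor. These changes are realised by (F1) and (F2). So we may assume that $\tilde f$ and $\tilde f'$ have the same set of non-trivial factors.

Their loops now agree up to inversion. Distinct non-trivial factors are not conjugate, so the $i$-th spokes $\tilde t_i,\tilde t_i'$ have the same group $A_i$, and $p=\tilde t_i'\tilde t_i^{-1}$ normalises $A_i$. If $A_i$ is non-trivial, then it is its own normaliser in $P$. In that case $p\in A_i$, and (F1) takes $\tilde t_i$ to $\tilde t_i'$. If $A_i$ is trivial, then the groups of the other entries generate $P$, and repeated use of (F2) takes $\tilde t_i$ to $p\tilde t_i=\tilde t_i'$.
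\end{proof}

There can be exponentially many frames. However, $Q_o$ is a group of automorphisms of a group of order at most $m$, so $|Q_o|\leq2^{\log^2m}$. Put $h=\lfloor\log^2m\rfloor$. Any collection of entries whose groups generate $Q_o$ has a subcollection of at most $h$ entries with the same property.

\begin{definition}[Witnesses]
A \emph{witness} is obtained from a frame by keeping its centre $o$ and at most $2h+2$ of its entries, whose groups must still generate $Q_o$. The \emph{witness graph} of $\cL_0$ has the witnesses as vertices. Two witnesses are adjacent if one is contained in the other, or if they differ by one of the moves (F1)--(F3).
\end{definition}

Any centre $o$, together with spokes from distinct $K_i$ and at most $\beta$ loops whose groups generate $Q_o$, extends to a frame. So the witness graph depends only on $\cK$, $\cL_0$, $\beta$ and $h$. It has at most
\begin{equation}\label{eq:omega}
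\omega=(M+1)^{2h+3}
\end{equation}
vertices, and can be constructed in time polynomial in $N$ and $\omega$.

\begin{lemma}\label{lem:witness}
Let $W,W'$ be witnesses contained in frames $f,f'$. Then $f$ and $f'$ are equivalent if and only if $W$ and $W'$ lie in the same component of the witness graph. In that case $f$ and $f'$ are related by $\Oh((r+1)M\omega)$ moves.
\end{lemma}

\begin{proof}
Suppose first that two frames contain the same witness. Pair up their remaining entries, and use (F1) to give corresponding spokes the same domain. Corresponding entries then differ by left multiplication by an element of $Q_o$. This element is a product of at most $|Q_o|\leq M$ elements from the groups of entries of the witness. So the two frames are related by $\Oh((r+1)M)$ moves. Adjacent witnesses extend to frames that are equal or differ by one move. Hence a shortest path from $W$ to $W'$ gives an equivalence of the stated length.

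For the converse, note that any two witnesses in one frame lie in the same component. Indeed, each contains a witness with at most $h$ entries, and the union of these two in the frame is a witness. It remains to consider frames that differ by one move. In the first frame choose a witness with at most $h$ entries. If the move is (F1) or (F2), add to it the one or two entries involved; the move does not change the subgroup generated by their groups. In all cases the move takes this witness to an equal or adjacent witness contained in the second frame.
\end{proof}

By Lemmas~\ref{lem:frames} and~\ref{lem:witness}, the list $\tau$ determines a component $\Omega(\cL_0)$ of the witness graph. Given $\cK$ and $\cL$, the pair $(\beta,\Omega(\cL_0))$ is a complete invariant of the Nielsen class of $\tau$.

\ThmB*

\begin{proof}
By Theorem~\ref{thmA} we may assume that the inputs are reduced graphs of finite groups $\cG$ and $\cG'$. Let $m$ be the largest order of a vertex group in either, or $2$ if this is larger.

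We define a finite relational structure $\mathfrak S(\cG)$. It has four sorts of elements: the elements of the vertex groups, the subgroups of the vertex groups, the arrows, and the witnesses in $\Omega(\cL_0)$ for all components $\cL_0$. Its relations, all of arity at most three, record:
\begin{itemize}
\item multiplication in the vertex groups, membership of subgroups, and the values of arrows;
\item which arrows lie in $\cK$, and which lie in $\cL$;
\item for each subgroup, the number $\beta$ of its component of $\cL$;
\item the centre, the spokes and the loops (with multiplicities) of each witness.
\end{itemize}
This structure can be built by exhaustive enumeration in time polynomial in $N$ and $\omega$. By \eqref{eq:M} and \eqref{eq:omega}, that time is $N^{\Oh(\log^2m)}2^{\Oh(\log^4m)}$.

Subgroups, arrows and witnesses are determined by their relations to elements of earlier sorts. So an isomorphism $\mathfrak S(\cG)\to\mathfrak S(\cG')$ is the same thing as an identification of the vertex groups of $\cG$ with those of $\cG'$ under which $\cK$, $\cL$ and all the pairs $(\beta,\Omega(\cL_0))$ agree. We have shown that these data agree exactly when the two lists of edges are related by slides and trivial changes. By Theorem~\ref{thm:slides},
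\[
\pi_1(\cG)\cong\pi_1(\cG')\quad\Longleftrightarrow\quad\mathfrak S(\cG)\cong\mathfrak S(\cG').
\]
Isomorphism of finite relational structures reduces in polynomial time to isomorphism of graphs \cite{Miller}, which proves the second statement. By Proposition~\ref{prop:order} we have $m=\Oh(N^3)$, so the graphs have $2^{\Oh(\log^4N)}$ vertices. Babai's algorithm \cite{Babai} decides isomorphism of graphs on $n$ vertices in time $2^{(\log n)^{\Oh(1)}}$, and the first statement follows.
\end{proof}

\section{Lower bounds}\label{sec:lower}

Our hard instances are graphs of groups. To pass to (I2) we use the standard construction of a free subgroup \cite[Section II.2.6]{Serre}.

\begin{lemma}\label{lem:convert}
Let $L$ be the least common multiple of the orders of the vertex groups of $\cG$. A virtually-free presentation of $\pi_1(\cG)$ can be computed in time polynomial in $L$ and the size of $\cG$.
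\end{lemma}

\begin{proof}
Any two free actions of a finite group on $\{1,\dots,L\}$ are conjugate, and a conjugating permutation is found by matching orbits. So we can make the vertex groups act freely on this set, compatibly along a spanning tree, and choose a suitable permutation for each remaining edge. This defines an action of $\pi_1(\cG)$. The stabiliser $F$ of $1$ acts freely on the Bass--Serre tree. The vertices and edges of the quotient graph are the orbits of the vertex groups and edge groups within the $\pi_1(\cG)$-orbit of $1$. A spanning tree of this graph gives a basis of $F$, and a breadth-first search of the orbit gives a transversal, all as words of polynomial length. A word representing an element of $F$ is rewritten in the basis by tracing its path in the quotient graph. This yields the rules.
\end{proof}

We now encode a computation in the conjugates of one finite subgroup. Partial bijections have been used to simulate space-bounded computation before, for example in \cite{BMMW}. The point here is that an elementary abelian group of order $2^{j+t}$ has enough subgroups to store $jt$ bits.

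\begin{definition}[Register machines]
Let $j,t\geq1$. A \emph{machine} has a finite set of states and $t$ registers, each holding a vector in $\F_2^j$. Every state $\theta$ names a register $i(\theta)$. For each state $\theta$ and $u\in\F_2^j$ there is at most one \emph{instruction} $(\theta,u)\to(\theta',u')$. It says that in state $\theta$, if register $i(\theta)$ holds $u$, the machine writes $u'$ there and enters $\theta'$. A \emph{configuration} is a tuple $(\theta;u_1,\dots,u_t)$. There is an initial configuration $c_0$, and a final configuration $c_1$ to which no instruction applies. The machine \emph{accepts} if its run from $c_0$ reaches $c_1$.
\end{definition}

Join each configuration to its successor by an undirected edge. The set of configurations whose runs reach $c_1$ is closed under successors and predecessors, and the time taken changes by one along each edge. So the distance from $c_0$ to $c_1$ is the length of the run if the machine accepts, and is infinite otherwise.

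\begin{proposition}\label{prop:machine}
Given a machine, we can construct reduced graphs of finite groups $\cG_0,\cG_1$, and virtually-free presentations of their fundamental groups, in time polynomial in $2^{j+t}$ and the number of states, such that:
\begin{enumerate}
\item $\pi_1(\cG_0)\cong\pi_1(\cG_1)$ if and only if the machine accepts;
\item if the machine accepts after $R$ steps, then at least $R$ slides are needed to transform $\cG_0$ into a graph of groups isomorphic to $\cG_1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $p\geq1$ be least such that $2^p$ exceeds the number of instructions. Give the instructions $e$ distinct non-zero tags $z_e\in\F_2^p$. For each state $\theta$ take a vertex group $V_\theta=\F_2^j\oplus\F_2^t\oplus\F_2^p$. For each instruction $e\colon(\theta,u)\to(\theta',u')$, with $i=i(\theta)$, take the edge
\[
\varphi_e\colon\{(x,y,z)\in V_\theta\mid y_i=u\cdot x,\ z\in\langle z_e\rangle\}\longrightarrow\{(x,y,z)\in V_{\theta'}\mid y_i=u'\cdot x,\ z\in\langle z_e\rangle\}
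\]
which changes $y_i$ to $u'\cdot x$ and fixes all other coordinates. Add edges of order $1$ to make the graph connected. For a configuration $c=(\theta;u_1,\dots,u_t)$ define
\[
\eta_c\colon\F_2^j\to V_\theta,\qquad x\mapsto\bigl(x,(u_1\cdot x,\dots,u_t\cdot x),0\bigr),
\]
and let $H_c$ be its image. Distinct configurations give distinct subgroups. The subgroup $H_c$ lies in the domain of $\varphi_e$ exactly when $e$ applies to $c$, and then $\varphi_e\eta_c=\eta_{c'}$ for the successor $c'$. Likewise $H_{c'}$ lies in the image of $\varphi_e$ exactly when $c'$ is obtained by applying $e$ to some configuration.

Add two more vertex groups $A_3=\F_2^j\times\Z/3\Z$ and $A_5=\F_2^j\times\Z/5\Z$. Join the Sylow $2$-subgroup of $A_3$ to $H_{c_0}$ by the edge $\eta_{c_0}$. For $a\in\{0,1\}$, obtain $\cG_a$ by joining the Sylow $2$-subgroup of $A_5$ to $H_{c_a}$ by the edge $\eta_{c_a}$. Both graphs of groups are reduced. The orders of their vertex groups divide $15\cdot2^{j+t+p}$, so Lemma~\ref{lem:convert} gives the presentations within the time bound.

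For any graph of groups $\cH$ on these vertex groups, let $\Lambda(\cH)$ be the undirected graph whose vertices are the subgroups of order $2^j$ of the vertex groups, with $H$ joined to $\varphi(H)$ whenever $H$ lies in the domain of an edge $\varphi$. Let $d(\cH)$ be the distance in $\Lambda(\cH)$ between the Sylow $2$-subgroups of $A_3$ and $A_5$. The vertex groups are abelian, and $A_3,A_5$ are distinguished by their orders, so $d(\cH)$ is an isomorphism invariant of $\cH$. We have $d(\cG_0)=2$. Also $d(\cG_1)=R+2$ if the machine accepts after $R$ steps, and $d(\cG_1)=\infty$ otherwise.

(1) If the machine accepts, then sliding the edge at $A_5$ along the instructions of the run transforms $\cG_0$ into $\cG_1$. For the converse, $d(\cG_a)$ is finite exactly when the two Sylow $2$-subgroups are conjugate in $\pi_1(\cG_a)$. The subgroups of order $3\cdot2^j$ and $5\cdot2^j$ are the conjugates of $A_3$ and $A_5$. So $d(\cG_a)$ is finite exactly when some subgroup of order $2^j$ lies in subgroups of both these orders. This is a property of the abstract group, and $\pi_1(\cG_0)$ has it.

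(2) The domain and image of $\varphi_e$ have order $2^{j+t}$ and contain $(0,0,z_e)$. So neither lies in the domain or image of another $\varphi_{e'}$, or of an edge of order at most $2^j$. Hence no edge $\varphi_e$ is ever changed in a sequence of slides. Sliding an edge of order $1$ does not affect $\Lambda$. Sliding an edge of order $2^j$ moves one end of one edge of $\Lambda$ along another edge of $\Lambda$, which increases $d$ by at most one. To pass from $d=2$ to $d=R+2$ therefore takes at least $R$ slides.
\end{proof}

\ThmC*

\begin{proof}
(1) Fix a deterministic Turing machine with a read-only input and $\Oh(\log^2n)$ bits of work tape, which clears its work tape and resets its heads before accepting. For an input of length $n\geq2$, let $j=\lceil\log n\rceil$ and divide the work tape into $t=\Oh(\log n)$ registers. The states of the register machine record the state of the Turing machine and its head positions, and the input is built into the instructions. There are polynomially many states, and $2^{j+t}=n^{\Oh(1)}$. So Proposition~\ref{prop:machine}(1) is a polynomial-time reduction.

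(2) Take a $3$-CNF formula in $\nu$ variables without repeated clauses, and let $j=t=\lceil\sqrt\nu\rceil$. The registers can hold an assignment. A machine with $\nu^{\Oh(1)}$ states can count through all assignments, test each one literal by literal, and clear the registers and accept when the formula is satisfied. Proposition~\ref{prop:machine} turns this, in time $2^{\Oh(\sqrt\nu)}$, into an instance of size $N=2^{\Oh(\sqrt\nu)}$. An algorithm running in time $N^{o(\log N)}$ would decide satisfiability in time $2^{o(\nu)}$.

(3) For fixed $m$ the reduction in Theorem~\ref{thmB} takes polynomial time. In the other direction, graph isomorphism reduces to isomorphism of connected graphs. By subdividing edges, it reduces to colour-preserving isomorphism of connected bipartite graphs $B$ with red and blue vertex classes. Take a vertex group $\Z/2\Z$ for each red vertex, $\Z/3\Z$ for each blue vertex, and $\Z/6\Z$ for each edge of $B$. For each incidence in $B$, take as an edge the embedding of $\Z/2\Z$ or $\Z/3\Z$ in the corresponding $\Z/6\Z$. In the fundamental group, the conjugacy classes of subgroups of orders $2$, $3$ and $6$ correspond to the red vertices, blue vertices and edges of $B$. Containment up to conjugacy corresponds to incidence. So the group determines $B$, and clearly $B$ determines the group. Lemma~\ref{lem:convert}, with $L=6$, gives the result for (I2).
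\end{proof}

\ThmD*

\begin{proof}
By Theorem~\ref{thm:slides}, we may identify the vertex groups so that the two graphs of groups are related by slides and trivial changes. At most $N$ components of $\cL$ contain edges. In each of them, Lemmas~\ref{lem:frames} and~\ref{lem:witness} relate the two lists of edges by a number of Nielsen moves that is polynomial in $N$, $M$ and $\omega$. Each Nielsen move takes at most $M$ slides. As $m\leq N$, the total is $2^{\Oh(\log^4N)}=N^{\Oh(\log^3N)}$.

For the lower bound take $t=j$, identify $\F_2^j$ with $\{0,\dots,2^j-1\}$ by binary expansion, and use states $\theta_1,\dots,\theta_{j+1}$. In state $\theta_i$, with $i\leq j$, the machine adds $1$ modulo $2^j$ to register $i$. It enters $\theta_{i+1}$ if the result is zero, and $\theta_1$ otherwise. Its run from $c_0=(\theta_1;0,\dots,0)$ counts through all contents of the registers before it reaches $c_1=(\theta_{j+1};0,\dots,0)$. By Proposition~\ref{prop:machine} we obtain two reduced graphs of groups, of size $N=2^{\Oh(j)}$ and with isomorphic fundamental groups, which require at least $2^{j^2}=N^{\Omega(\log N)}$ slides.
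\end{proof}

\end{document}
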